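\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\e}{\mathrm e}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\conj}{\mathcal C}
\newcommand{\bI}{\mathbf I}
\newcommand{\bg}{\mathbf g}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}
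\newcommand{\nnorm}[1]{|\!|\!| #1 |\!|\!|}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the nilsequence criterion]{A short proof of the nilsequence criterion for weighted multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Host proved that a bounded sequence is a good universal weight for polynomial multiple ergodic averages of commuting transformations exactly when its averages against all nilsequences converge. We give a short proof. Like the original one, it takes the convergence theorem of Walsh and the structure theorem of Host and Kra as given. Beyond these, the proof of sufficiency uses only that a product of nilmanifolds is a nilmanifold. The main step recovers a correlation sequence from cubic averages that sample only typical points of its orbit closure. The argument works along any one F\o lner sequence, so it also gives their criterion for Ces\`aro averages, under the weaker hypothesis that they conjectured to be enough.
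\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Multiple ergodic averages appeared in Furstenberg's proof of Szemer\'edi's theorem. Their mean convergence was established in stages, notably by Host and Kra~\cite{HK05} for powers of one transformation and by Tao~\cite{T08} for commuting transformations with linear iterates. The polynomial case is due to Walsh. We quote it in the following form; the terminology is recalled in Section~\ref{SS:notation}.

\begin{theorem}[\cite{W12}, {\cite[Theorem~1.1]{Z16}}]\label{T:Walsh}
Let $(X,\mu,T)$ be a $\Z^\ell$-system, let $f_1,\dots,f_s\in L^\infty(\mu)$, and let $p_1,\dots,p_s\colon\Z^d\to\Z^\ell$ be polynomial mappings. Then the averages of $\prod_{i=1}^sT^{p_i(n)}f_i$ converge in $L^2(\mu)$ along every F\o lner sequence in $\Z^d$, and the limit does not depend on the F\o lner sequence.
\end{theorem}

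This article concerns the bounded weights $w\colon\N^d\to\C$ for which the averages
\begin{equation}\label{E:weighted}
\frac1{|I_j|}\sum_{n\in I_j}w(n)\,T^{p_1(n)}f_1\cdots T^{p_s(n)}f_s
\end{equation}
always converge in the mean. For $d=\ell=1$, Host and Kra~\cite{HK09} and Chu~\cite{C09} showed that it is enough to test $w$ against nilsequences. Frantzikinakis~\cite{F15} treated weak convergence for $d=1$ and arbitrary $\ell$. The general result is due to Frantzikinakis and Host~\cite[Theorem~2.2 and Proposition~2.3]{FH18}: the averages~\eqref{E:weighted} converge for all data and all F\o lner sequences if and only if, for every nilsequence $\psi$, the averages of $w\psi$ converge along all F\o lner sequences.

The obstacle in proving this is that a sequence is a single point of a shift space, while the structure theorem of~\cite{HK05} describes only almost every point. In~\cite{FH18}, following~\cite{HK09,F15}, the gap is bridged by the finer theory of nilsystems. Distality and a theorem of Ellis are used to select a base point. Uniform convergence of cubic averages on nilmanifolds, and density of their limits, lead to an inverse theorem and a decomposition theorem for bounded sequences. Finally, an algebraic constraint of Green and Tao is combined with equidistribution to show that nilsequences are themselves good weights. The later work known to us builds on this route. Le, Moreira and Richter~\cite{LMR21} use the same selection of a base point. The extension to generalized polynomials by Liu~\cite{Liu26} uses \cite[Theorem~3.10]{FH18}, and the exact decomposition of Andreevski and Hern\'andez~\cite{AH26} uses the approximate one of~\cite{F15}.

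Our proof of sufficiency needs none of these tools. We leave the weight alone and study the correlation sequence $a(n)=\int f_0\prod_iT^{p_i(n)}f_i\,d\mu$, in three steps.
\begin{enumerate}[(i)]
\item The orbit closure of $a$ under the shift $S$ carries a natural ergodic measure $\nu$. By the van der Corput inequality and the structure theorem, this system is an inverse limit of $k$-step nilsystems.
\item The sequence $a$ is close in density to a linear combination of sequences of the form
$$
n\mapsto\lim_{H\to\infty}\E_{h\in([H]^d)^{k+1}}\prod_{\epsilon\in\{0,1\}^{k+1},\ \epsilon\neq0}g_\epsilon(S^{n+\epsilon\cdot h}a).
$$
This comes down to exchanging the limits in $n$ and $h$, which Theorem~\ref{T:Walsh} permits. The vertex $\epsilon=0$ is absent, and at every other vertex the point $S^{\epsilon\cdot h}a$ is distributed according to $\nu$. Almost everywhere information is therefore enough to turn the displayed sequence into an integral of nilsequences, up to a uniformly small error.
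\item Dominated convergence now gives weak convergence of~\eqref{E:weighted}, and Theorem~\ref{T:Walsh} on $X\times X$ turns this into mean convergence.
\end{enumerate}

What we believe to be new is Step~(ii). For $d=1$ and linear iterates, the conclusion of Step~(i) is \cite[Theorem~1.1]{LMR21}, and the induction behind it is Bergelson's~\cite{B87}. The use of $X\times X$ to reduce weighted mean convergence to scalar correlations appears in the work of Liu \cite[Section~1.4]{Liu26}; Step~(iii) is a form of that idea. Step~(ii) draws on the dual functions of~\cite{HK05} and \cite[Section~5]{HK09}, on the Hahn--Banach method described in~\cite{Go10}, and on integrals of nilsequences as in~\cite{L15}.

The results are stated in the next section. The criterion is proved in Sections~\ref{S:system}--\ref{S:convergence}, where the only results quoted, apart from textbook analysis, are Theorems~\ref{T:Walsh} and~\ref{T:structure}. Both are also taken as given in~\cite{FH18}. Section~\ref{S:complements} contains the converse and two by-products.

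\section{Precise statement of main results}

\subsection{Notation and definitions}\label{SS:notation}
We write $[N]=\{1,\dots,N\}$, $\E_{n\in A}=\frac1{|A|}\sum_{n\in A}$ and $\e(\theta)=e^{2\pi i\theta}$, and we denote complex conjugation by $\conj$.

\subsubsection{Systems and polynomials}
A \emph{$\Z^\ell$-system} $(X,\mu,T)$ is a standard probability space with commuting invertible measure preserving transformations $T_1,\dots,T_\ell$. For $m\in\Z^\ell$ we put $T^m=T_1^{m_1}\cdots T_\ell^{m_\ell}$ and $T^mf=f\circ T^m$. A \emph{polynomial mapping} $\Z^d\to\Z^\ell$ is a map whose coordinates are integer valued polynomials. A polynomial that is integer valued on $\N^d$ is integer valued on $\Z^d$, so we lose nothing by working on $\Z^d$.

\subsubsection{Nilsequences}
A \emph{$k$-step nilsystem} $(Y,\tau)$ consists of a quotient $Y=G/\Gamma$ of a $k$-step nilpotent Lie group by a discrete cocompact subgroup, together with commuting elements $\tau_1,\dots,\tau_d\in G$ acting by translation. A \emph{$k$-step nilsequence} in $d$ variables is a sequence $n\mapsto\Psi(\tau^ny)$ with $\Psi\in C(Y)$ and $y\in Y$. (Conjugating $\tau$ reduces to the base point $y=\Gamma$ used in~\cite{FH18}.) An \emph{integral of $k$-step nilsequences} is a sequence
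\begin{equation}\label{E:integral}
\Lambda(n)=\int_Y\Psi(\tau^ny)\,d\sigma(y),
\end{equation}
where $\sigma$ is any Borel probability measure on $Y$, not necessarily invariant. Taking products of nilsystems, we see that each of these two classes is an algebra closed under conjugation.

\subsubsection{Averages}
A sequence $\bI=(I_j)$ of finite nonempty subsets of $\Z^d$ is a \emph{F\o lner sequence} if $|(I_j+h)\triangle I_j|/|I_j|\to0$ for all $h\in\Z^d$. For a bounded sequence $b$ we let
$$
\norm b_\bI:=\limsup_{j\to\infty}\E_{n\in I_j}|b(n)|.
$$
We say that $b$ \emph{has a mean} if its averages converge to the same limit along all F\o lner sequences. We denote this limit by $\M(b)$ or $\M_n\,b(n)$.

\subsection{Convergence results}

\begin{theorem}\label{T:main}
For all $s,t\in\N$ there is $k=k(s,t)\in\N$, with $k(s,1)=s$, for which the following is true. Let $d,\ell\in\N$, let $(I_j)$ be a F\o lner sequence in $\N^d$, and let $w\in\ell^\infty(\N^d)$. Assume that
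\begin{equation}\label{E:hyp}
\lim_{j\to\infty}\E_{n\in I_j}w(n)\psi(n)
\end{equation}
exists for every $k$-step nilsequence $\psi$ in $d$ variables. Then the averages~\eqref{E:weighted} converge in $L^2(\mu)$ for every $\Z^\ell$-system $(X,\mu,T)$, all $f_1,\dots,f_s\in L^\infty(\mu)$, and all polynomial mappings $p_1,\dots,p_s$ of degree at most $t$. If all the limits~\eqref{E:hyp} are $0$, then the averages~\eqref{E:weighted} converge to $0$.
\end{theorem}

\begin{remarks}
$\bullet$ Applying this to each F\o lner sequence gives all of \cite[Theorem~2.2]{FH18}. The limit is then independent of the F\o lner sequence, since two such sequences can be interlaced.

$\bullet$ The case $I_j=[j]^d$ answers \cite[Problem~2]{FH18}. Together with Theorem~\ref{T:linear} below it contains \cite[Theorem~2.4]{FH18}, where mean convergence is derived from a hypothesis on nilsequences in $2d$ variables. Indeed, let $A_N=\E_{n\in[N]^d}w(n)\psi(n)$. That hypothesis, applied to $\psi(n)\overline{\psi(n')}$, says that $A_N\overline{A_{N'}}$ has a limit as $N,N'\to\infty$. Hence $(A_N)$ is a Cauchy sequence, and it tends to $0$ if that limit is $0$.
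\end{remarks}

The converse is \cite[Proposition~2.3]{FH18}. We include a proof for completeness.

\begin{proposition}\label{P:converse}
Let $d,s\in\N$, let $(I_j)$ be a F\o lner sequence in $\N^d$, and let $w\in\ell^\infty(\N^d)$. Assume that the averages~\eqref{E:weighted} converge weakly for every $\Z^d$-system, all bounded $f_1,\dots,f_s$, and all linear maps $p_1,\dots,p_s\colon\Z^d\to\Z^d$. Then the limit~\eqref{E:hyp} exists for every $s$-step nilsequence $\psi$.
\end{proposition}

\subsection{Multiple correlations}
A \emph{correlation sequence} in $d$ variables is a sequence of the form
\begin{equation}\label{E:corr}
n\mapsto\int f_0\cdot T^{p_1(n)}f_1\cdots T^{p_s(n)}f_s\,d\mu,\qquad n\in\Z^d,
\end{equation}
with $f_i\in L^\infty(\mu)$ and polynomial mappings $p_i$. Our argument also yields the two decomposition results \cite[Theorems~2.5 and~2.6]{FH18}.

\begin{theorem}\label{T:decomp}
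Let $a$ be the sequence~\eqref{E:corr}, where the $p_i$ have degree at most $t$, and let $k=k(s,t)$. For every $\delta>0$ there is a $k$-step nilsequence $\psi$, bounded by $\sup_{\N^d}|a|$, such that $\limsup_j\E_{n\in I_j}|a(n)-\psi(n)|^2\le\delta$ for every F\o lner sequence $(I_j)$ in $\N^d$.
\end{theorem}

\begin{theorem}\label{T:linear}
Suppose that $\ell=s$ and $T^{p_i(n)}=T_i^{L_i(n)}$, where the linear forms $L_1,\dots,L_s\colon\Z^d\to\Z$ span a space of dimension $r$. For such iterates, Theorems~\ref{T:main} and~\ref{T:decomp} hold with $k=s-r+1$.
\end{theorem}

\section{The system associated with a correlation sequence}\label{S:system}

\subsection{Means}
Suppose that $b$ has a mean. The cubes $m_N+[N]^d$ form a F\o lner sequence for every choice of $m_N\in\Z^d$, so
\begin{equation}\label{E:uniform}
\sup_{m\in\Z^d}\bigl|\E_{n\in m+[N]^d}b(n)-\M(b)\bigr|\to0\quad\text{as }N\to\infty.
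\end{equation}
Products of F\o lner sequences are F\o lner sequences. Hence, if $b$ has a mean on $\Z^d\times\Z^{d'}$, and $(I_j)$, $(J_i)$ are F\o lner sequences in the two factors, then
\begin{equation}\label{E:joint}
\E_{(n,h)\in I_j\times J_i}b(n,h)\to\M(b)\quad\text{as }\min(i,j)\to\infty.
\end{equation}
The same holds for three factors. In particular, $\M(b)$ can be computed as an iterated mean whenever the inner means exist.

Let $\CK_d$ be the linear span of all correlation sequences in $d$ variables. The product of two correlation sequences is again one, for the $\Z^{\ell+\ell'}$-action on the product of the two spaces. So is the conjugate of a correlation sequence, and so is its composition with an affine map $\Z^{d'}\to\Z^d$. Thus the spaces $\CK_d$ are algebras, stable under conjugation and affine substitutions. By Theorem~\ref{T:Walsh}, \emph{every element of $\CK_d$ has a mean}.

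\subsection{The orbit closure}
Fix a correlation sequence $a$. Let $S^n$ be the shift, $(S^n\omega)(m)=\omega(m+n)$, and let $\Omega$ be the closure of $\{S^na\colon n\in\Z^d\}$ for pointwise convergence. This is a compact metrizable space. Put $F(\omega)=\omega(0)$, and let $\CA$ be the unital algebra generated by the functions $S^nF$ and their conjugates. By the Stone--Weierstrass theorem, $\CA$ is dense in $C(\Omega)$. For $g\in C(\Omega)$ we write
$$
\wt g(n):=g(S^na).
$$
Then $\wt F=a$, and $\wt g\in\CK_d$ for $g\in\CA$. By density, $\wt g$ has a mean for every $g\in C(\Omega)$, and
\begin{equation}\label{E:nu}
\int g\,d\nu:=\M(\wt g)
\end{equation}
defines an invariant probability measure on $\Omega$. By~\eqref{E:uniform}, the averages $\E_{n\in[N]^d}S^ng$ converge to $\int g\,d\nu$ uniformly on the orbit of $a$, hence on $\Omega$. So $\nu$ is ergodic. We also note that every function in $L^\infty(\nu)$ bounded by $1$ is a limit in $L^1(\nu)$ of elements of $\CA$ bounded by $1$.

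\subsection{Seminorms and the structure theorem}
For $h=(h_1,\dots,h_k)\in(\Z^d)^k$ and $\epsilon\in\{0,1\}^k$, put $\epsilon\cdot h=\sum_i\epsilon_ih_i$ and $|\epsilon|=\sum_i\epsilon_i$. The Host--Kra seminorms of $g\in L^\infty(\nu)$ are given by
\begin{equation}\label{E:seminorm}
\nnorm g_k^{2^k}:=\M_h\int\prod_{\epsilon\in\{0,1\}^k}\conj^{|\epsilon|}S^{\epsilon\cdot h}g\,d\nu .
\end{equation}
The mean exists by Theorem~\ref{T:Walsh}. Ergodicity and~\eqref{E:joint} give the usual recursion
\begin{equation}\label{E:recursion}
\nnorm g_1=\Bigl|\int g\,d\nu\Bigr|,\qquad\nnorm g_{k+1}^{2^{k+1}}=\M_h\,\nnorm{g\cdot S^h\overline g}_k^{2^k}.
\end{equation}
From this, $\nnorm g_k\le\nnorm g_{k+1}$ follows by induction and the Cauchy--Schwarz inequality. Telescoping the product in~\eqref{E:seminorm} shows that $\nnorm\cdot_k$ is continuous for the $L^1(\nu)$ norm on bounded subsets of $L^\infty(\nu)$.

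The next theorem is from~\cite{HK05} for $d=1$ and from~\cite{Gr09} in general. See also \cite[Theorem~5.12]{CS23} and \cite[Section~5]{GL23}.

\begin{theorem}\label{T:structure}
Let $(\Omega,\nu,S)$ be an ergodic $\Z^d$-system and let $k\in\N$. There is an invariant $\sigma$-algebra $\CZ_k$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item A function $g\in L^\infty(\nu)$ satisfies $\E(g\mid\CZ_k)=0$ if and only if $\nnorm g_{k+1}=0$.
\item The factor $\CZ_k$ is an inverse limit of $k$-step nilsystems. In particular, if $g$ is $\CZ_k$-measurable and bounded by $1$, and $\delta>0$, then there are a $k$-step nilsystem $(Y,\tau)$, a measurable map $\pi\colon\Omega\to Y$ with $\pi\circ S^n=\tau^n\circ\pi$ a.e.\ for all $n$, and $\Phi\in C(Y)$ bounded by $1$, such that $\norm{g-\Phi\circ\pi}_{L^1(\nu)}\le\delta$.
\end{enumerate}
\end{theorem}

\begin{definition}
The sequence $a$ has \emph{order $k$} if $\int\varphi F\,d\nu=0$ for every $\varphi\in L^\infty(\nu)$ with $\nnorm\varphi_{k+1}=0$.
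\end{definition}

If $a$ has order $k$, we may take for $\varphi$ the conjugate of $F-\E(F\mid\CZ_k)$, and we find that $F=\E(F\mid\CZ_k)$. Therefore \emph{every element of $\CA$ is then $\CZ_k$-measurable}.

\subsection{Anti-uniformity}
In this subsection $c$ denotes a sequence of the form~\eqref{E:corr} with all $f_i$ bounded by $1$. It need not be related to $a$. For $g\in\CA$ and $h,h'\in\Z^d$ we put
$$
g_{h,h'}:=S^hg\cdot S^{h'}\overline g,\qquad c_{h,h'}(n):=\int\prod_{i=1}^sT^{p_i(n+h)}f_i\cdot T^{p_i(n+h')}\overline{f_i}\,d\mu .
$$

\begin{lemma}[van der Corput]\label{L:vdC}
Let $k\in\N$ and $C,\delta\ge0$. If $|\M(\wt{g_{h,h'}}\,c_{h,h'})|\le C\nnorm{g_{h,h'}}_k+\delta$ for all $h,h'$, then $|\M(\wt g\,c)|^2\le C\nnorm g_{k+1}^2+\delta$.
\end{lemma}

\begin{proof}
Let $u(n)=\wt g(n)\prod_{i=1}^sT^{p_i(n)}f_i$, and let $h,h'$ range over $[H]^d$. The mean is shift invariant, so $\M(\wt g\,c)=\M_n\int f_0\cdot\E_hu(n+h)\,d\mu$. The Cauchy--Schwarz and H\"older inequalities give
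\begin{align*}
|\M(\wt g\,c)|^2&\le\M_n\norm{\E_hu(n+h)}_{L^2(\mu)}^2=\E_{h,h'}\M(\wt{g_{h,h'}}\,c_{h,h'})\\
&\le C\bigl(\E_{h,h'}\nnorm{g\cdot S^{h'-h}\overline g}_k^{2^k}\bigr)^{1/2^k}+\delta.
\end{align*}
By~\eqref{E:uniform} and~\eqref{E:recursion}, the last average tends to $\nnorm g_{k+1}^{2^{k+1}}$ as $H\to\infty$.
\end{proof}

\begin{proposition}\label{P:PET}
For all $s,t\in\N$ there is $k=k(s,t)\in\N$, with $k(s,1)=s$, such that
$$
|\M(\wt g\,c)|\le\nnorm g_{k+1}\quad\text{for all }g\in\CA
$$
whenever $p_1,\dots,p_s$ have degree at most $t$.
\end{proposition}

\begin{proof}
The \emph{leading form} of a nonconstant polynomial mapping is its homogeneous part of highest degree. The \emph{type} of the family $(p_i)$ is $m=(m_t,\dots,m_1)$, where $m_j$ is the number of distinct leading forms of degree $j$ in the family. Types are well ordered lexicographically. We show by induction on $m$ that for every $s$ there is an integer $\kappa(m,s)\ge0$ such that the estimate holds with $k=\kappa(m,s)$ for all families of type $m$ with at most $s$ members.

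If $m=0$, then $c$ is constant and $\kappa(0,s)=0$ works. Otherwise, absorb into $f_0$ the factors for which $p_i$ is constant, and let $p_1$ have the least degree $t_1\ge1$ among the others. Composing with $T^{-p_1(n)}$ shows that $c_{h,h'}$ has the form~\eqref{E:corr} for the family of at most $2s$ mappings
$$
p_i(n+h)-p_1(n),\qquad p_i(n+h')-p_1(n).
$$
Shifting the variable does not change a leading form. Subtracting $p_1$ does not change the leading forms of degree greater than $t_1$. It cancels the leading form of $p_1$, and it sends the other leading forms of degree $t_1$ to distinct nonzero forms. Thus $m_j$ is unchanged for $j>t_1$, while $m_{t_1}$ drops by $1$, and the new type is smaller than $m$. By Lemma~\ref{L:vdC} with $C=1$ and $\delta=0$, we can take
$$
\kappa(m,s)=1+\max\bigl\{\kappa(m',2s)\colon m'<m,\ m'_1+\dots+m'_t\le2s\bigr\}.
$$
The maximum is over a finite set, so the induction is complete. Families with $s$ members have finitely many possible types, which gives $k(s,t)$. For $t=1$ the recursion gives $\kappa(m,s)\le m$, and $m\le s$.
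\end{proof}

\begin{corollary}\label{C:order}
If $a$ has the form~\eqref{E:corr} with mappings of degree at most $t$, then $a$ has order $k=k(s,t)$.
\end{corollary}

\begin{proof}
We may assume that the $f_i$ are bounded by $1$. Taking $c=a$ and using~\eqref{E:nu}, we get $|\int gF\,d\nu|\le\nnorm g_{k+1}$ for $g\in\CA$. By approximation this extends to all $g\in L^\infty(\nu)$.
\end{proof}

\section{Decomposition of correlation sequences}\label{S:decomp}

Throughout this section $a$ is a correlation sequence of order $k$.

\subsection{Dual functions and dual sequences}
Let $V=\{0,1\}^{k+1}\setminus\{0\}$ and $Q_H=([H]^d)^{k+1}$. For a tuple $\bg=(g_\epsilon)_{\epsilon\in V}$ of elements of $\CA$ bounded by $1$, put
$$
D_H\bg:=\E_{h\in Q_H}\prod_{\epsilon\in V}S^{\epsilon\cdot h}g_\epsilon\ \in\CA .
$$
We let $H\to\infty$ in two different ways. By Theorem~\ref{T:Walsh} for $(\Omega,\nu,S)$, the functions $D_H\bg$ converge in $L^2(\nu)$ to a \emph{dual function} $D\bg$. On the orbit of $a$, which may well be a null set, we have
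$$
\wt{D_H\bg}(n)=\E_{h\in Q_H}b(n,h),\qquad\text{where}\quad b(n,h):=\prod_{\epsilon\in V}\wt{g_\epsilon}(n+\epsilon\cdot h).
$$
For each $n$ the sequence $b(n,\cdot)$ belongs to $\CK_{d(k+1)}$. So $\wt{D_H\bg}$ converges pointwise to a \emph{dual sequence} $\Delta\bg$.

\begin{lemma}\label{L:span}
The function $F$ lies in the closure in $L^1(\nu)$ of the span of the dual functions.
\end{lemma}

\begin{proof}
Let $\varphi\in L^\infty(\nu)$ be bounded by $1$ and satisfy $\int\varphi\,D\bg\,d\nu=0$ for all $\bg$. By the Hahn--Banach theorem it suffices to show that $\int\varphi F\,d\nu=0$. Given $g\in\CA$ bounded by $1$, take $g_\epsilon=\conj^{|\epsilon|}g$. Telescoping in~\eqref{E:seminorm} gives
$$
\nnorm\varphi_{k+1}^{2^{k+1}}\le\Bigl|\int\varphi\,D\bg\,d\nu\Bigr|+|V|\,\norm{\varphi-g}_{L^1(\nu)}=|V|\,\norm{\varphi-g}_{L^1(\nu)} .
$$
The right side can be made arbitrarily small. So $\nnorm\varphi_{k+1}=0$, and the claim follows because $a$ has order $k$.
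\end{proof}

\begin{lemma}\label{L:exchange}
For every F\o lner sequence $\bI$ we have $\norm{\wt{D_H\bg}-\Delta\bg}_\bI\to0$ as $H\to\infty$.
\end{lemma}

\begin{proof}
The sequence $B(n,h,h')=b(n,h)\overline{b(n,h')}$ belongs to $\CK_{d+2d(k+1)}$, so it has a mean. Write $B_j(H,H')$ for its average over $I_j\times Q_H\times Q_{H'}$. Then
$$
\E_{n\in I_j}\bigl|\wt{D_H\bg}(n)-\wt{D_{H'}\bg}(n)\bigr|^2=B_j(H,H)-B_j(H,H')-B_j(H',H)+B_j(H',H').
$$
By~\eqref{E:joint}, each of the four terms tends to $\M(B)$ as $\min(j,H,H')\to\infty$. Hence, given $\delta>0$, there is $N$ such that the left side is at most $\delta^2$ for all $j,H,H'\ge N$. Let first $H'\to\infty$ and then $j\to\infty$. By the Cauchy--Schwarz inequality, $\norm{\wt{D_H\bg}-\Delta\bg}_\bI\le\delta$ for all $H\ge N$.
\end{proof}

\begin{lemma}\label{L:nil}
Every dual sequence is a uniform limit of integrals of $k$-step nilsequences.
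\end{lemma}

\begin{proof}
Consider the distribution in $\Omega^V$ of the point $(S^{\epsilon\cdot h}a)_{\epsilon\in V}$, where $h$ is uniform in $Q_H$. Let $\lambda$ be a weak$^*$ limit point of these measures as $H\to\infty$. Since the $g_\epsilon$ are continuous,
\begin{equation}\label{E:lambda}
\Delta\bg(n)=\int_{\Omega^V}\prod_{\epsilon\in V}g_\epsilon(S^n\omega_\epsilon)\,d\lambda\qquad\text{for every }n\in\Z^d.
\end{equation}
Every marginal of $\lambda$ equals $\nu$. Indeed, given $\epsilon\in V$, pick $i$ with $\epsilon_i=1$, average first over $h_i$, and use~\eqref{E:uniform} and~\eqref{E:nu}.

Let $\delta>0$. Each $g_\epsilon$ is $\CZ_k$-measurable, so Theorem~\ref{T:structure} provides $(Y_\epsilon,\tau_\epsilon)$, $\pi_\epsilon$ and $\Phi_\epsilon$, with $\Phi_\epsilon$ bounded by $1$ and $\norm{g_\epsilon-\Phi_\epsilon\circ\pi_\epsilon}_{L^1(\nu)}\le\delta$. Under $\lambda$, the point $S^n\omega_\epsilon$ has distribution $\nu$ for every $n$. So replacing each $g_\epsilon$ by $\Phi_\epsilon\circ\pi_\epsilon$ changes~\eqref{E:lambda} by at most $|V|\delta$, uniformly in $n$. The resulting sequence is
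$$
n\mapsto\int_{\Omega^V}\prod_{\epsilon\in V}\Phi_\epsilon\bigl(\tau_\epsilon^n\pi_\epsilon(\omega_\epsilon)\bigr)\,d\lambda .
$$
This has the form~\eqref{E:integral}, with $Y=\prod_\epsilon Y_\epsilon$, $\Psi=\bigotimes_\epsilon\Phi_\epsilon$, and $\sigma$ the image of $\lambda$ under $\prod_\epsilon\pi_\epsilon$.
\end{proof}

\subsection{Approximation by integrals of nilsequences}

\begin{proposition}\label{P:approx}
Let $a$ be a correlation sequence of order $k$ and let $\delta>0$. There is an integral of $k$-step nilsequences $\Lambda$ such that $\norm{a-\Lambda}_\bI\le\delta$ for every F\o lner sequence $\bI$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:span} there is a finite linear combination with $\norm{F-\sum_i\alpha_iD\bg_i}_{L^1(\nu)}\le\delta/2$. For every $H$ and every $\bI$, identity~\eqref{E:nu} gives
$$
\Bigl\lVert a-\sum_i\alpha_i\wt{D_H\bg_i}\Bigr\rVert_\bI=\Bigl\lVert F-\sum_i\alpha_iD_H\bg_i\Bigr\rVert_{L^1(\nu)} .
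$$
Letting $H\to\infty$ and using Lemma~\ref{L:exchange}, we get $\norm{a-\sum_i\alpha_i\Delta\bg_i}_\bI\le\delta/2$. By Lemma~\ref{L:nil}, the sequence $\sum_i\alpha_i\Delta\bg_i$ is uniformly within $\delta/2$ of an integral of $k$-step nilsequences.
\end{proof}

\section{The convergence criterion}\label{S:convergence}

\subsection{From weak to mean convergence}

\begin{lemma}\label{L:weak}
Let $w$ be any bounded sequence. If the averages~\eqref{E:weighted} converge weakly in $L^2(\mu)$, then they converge in norm.
\end{lemma}

\begin{proof}
Let $u_n=\prod_iT^{p_i(n)}f_i$ and $v_j=\E_{n\in I_j}w(n)u_n$. Let $v$ be the weak limit and put $z_j=v_j-v$. By Theorem~\ref{T:Walsh} for $T\times T$ and the functions $f_i\otimes\overline{f_i}$, the averages $K_j=\E_{n\in I_j}u_n\otimes\overline{u_n}$ converge in norm in $L^2(\mu\times\mu)$. The bounded sequence $z_j\otimes\overline{z_j}$ tends weakly to $0$, as one sees by testing against product functions. Hence
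$$
|\langle v_j,z_j\rangle|^2\le\norm w_\infty^2\,\E_{n\in I_j}|\langle u_n,z_j\rangle|^2=\norm w_\infty^2\,\langle K_j,z_j\otimes\overline{z_j}\rangle\to0 .
$$
Also $\langle v,z_j\rangle\to0$. Subtracting, we get $\norm{z_j}_{L^2(\mu)}^2\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Let $k=k(s,t)$ be as in Proposition~\ref{P:PET}. If $\Lambda$ is an integral of $k$-step nilsequences, then
$$
\E_{n\in I_j}w(n)\Lambda(n)=\int_Y\E_{n\in I_j}w(n)\Psi(\tau^ny)\,d\sigma(y).
$$
By hypothesis the integrand converges for every $y$, so the integral converges by dominated convergence.

Now let $f_0\in L^\infty(\mu)$, and let $a$ be the sequence~\eqref{E:corr}. It has order $k$ by Corollary~\ref{C:order}. By Proposition~\ref{P:approx}, the averages $\E_{n\in I_j}w(n)a(n)$ are, for every $\delta>0$, asymptotically within $\delta\norm w_\infty$ of a convergent sequence. So they converge. Since $f_0$ is arbitrary and the averages~\eqref{E:weighted} are bounded, these converge weakly in $L^2(\mu)$. By Lemma~\ref{L:weak} they converge in norm. If all the limits~\eqref{E:hyp} are $0$, then so is each of the limits just obtained.\qed

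\section{Complements}\label{S:complements}

Nothing in this section is needed for Theorem~\ref{T:main}.

\subsection{Proof of Theorem~\ref{T:decomp}}
Here we use that every nilsequence has a mean~\cite{L05}. By dominated convergence, so does every integral of nilsequences.

Let $\eta>0$. By Corollary~\ref{C:order} and Proposition~\ref{P:approx} there is $\Lambda$ as in~\eqref{E:integral} with $\norm{a-\Lambda}_\bI\le\eta$ for all $\bI$. Choose $y_1,\dots,y_J$ independently at random with distribution $\sigma$, and put $\psi_0(n)=\E_{i\in[J]}\Psi(\tau^ny_i)$. For each $n$, the expectation of $|\Lambda(n)-\psi_0(n)|^2$ is at most $\norm\Psi_\infty^2/J$. For each choice of the $y_i$, the sequence $|\Lambda-\psi_0|^2$ is an integral of nilsequences and so has a mean. By dominated convergence, this mean is at most $\norm\Psi_\infty^2/J$ for some choice of the $y_i$. Taking $J$ large, we obtain a $k$-step nilsequence $\psi_0$ with $\norm{a-\psi_0}_\bI\le2\eta$ for all $\bI$.

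Let $\rho=\sup_{\N^d}|a|$, and let $\psi$ be the composition of $\psi_0$ with the nearest point projection onto the disc $\{|z|\le\rho\}$. Then $\psi$ is a $k$-step nilsequence, and $|a-\psi|^2\le2\rho\,|a-\psi_0|$ on $\N^d$. It remains to choose $\eta$ with $4\rho\eta\le\delta$.\qed

\subsection{Proof of Theorem~\ref{T:linear}}
The proofs of Theorems~\ref{T:main} and~\ref{T:decomp} use the value of $k$ only through the order of $a$. So it suffices to show that $a(n)=\int f_0\prod_{i=1}^sT_i^{L_i(n)}f_i\,d\mu$ has order $s-r+1$. The case $r=0$ is covered by Corollary~\ref{C:order}. We may therefore assume that $r\ge1$, that $L_1,\dots,L_r$ are linearly independent, and that the $f_i$ are bounded by $1$.

We prove the following claim by induction on $q\in\{r,\dots,s\}$: for every $\delta>0$ there is $C$ such that
\begin{equation}\label{E:claim}
|\M(\wt g\,c)|\le C\nnorm g_{q-r+2}+\delta
\end{equation}
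for all $g\in\CA$ bounded by $1$ and all sequences $c(n)=\int f_0\prod_{i=1}^qT_i^{L_i(n)}f_i\,d\mu$ with arbitrary $f_i$ bounded by $1$. For $q=s$ and $c=a$, the estimate extends by approximation to all $g\in L^\infty(\nu)$ bounded by $1$, and this shows that $a$ has order $s-r+1$. The scheme of the induction is that of \cite[Section~6.3]{FH18}. In the base case, ordinary eigenfunctions replace the relative eigenfunctions constructed in \cite[Section~5]{FH18}.

Let $q=r$. Denote by $P_{i,\theta}$ the orthogonal projection onto $\ker(T_i-\e(\theta))$, for $\theta\in\R/\Z$. By the mean ergodic theorem, $P_{i,\theta}f_i$ is bounded by $1$. Fix $\eta\in(0,1)$ and put $\eta_i=\eta^{3^{i-1}}$. Let $f_i'$ be the sum of those $P_{i,\theta}f_i$ whose $L^2$ norm exceeds $\eta_i$. There are at most $\eta_i^{-2}$ of them, so $\norm{f_i'}_\infty\le\eta_i^{-2}$. For $\phi\in L^2(\mu)$, Wiener's lemma and Bessel's inequality give
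\begin{equation}\label{E:Wiener}
\M_{m_i}\bigl|\langle T_i^{m_i}(f_i-f_i'),\phi\rangle\bigr|^2=\sum_\theta\bigl|\langle P_{i,\theta}(f_i-f_i'),P_{i,\theta}\phi\rangle\bigr|^2\le\eta_i^2\norm\phi_{L^2(\mu)}^2 .
\end{equation}
Let $c'$ be obtained from $c$ by replacing $f_1,\dots,f_r$ with $f_1',\dots,f_r'$. Then $c-c'=\sum_{i=1}^rA_i\circ L$, where $L=(L_1,\dots,L_r)$ and, for $m\in\Z^r$,
$$
A_i(m)=\int f_0\cdot\prod_{j<i}T_j^{m_j}f_j'\cdot T_i^{m_i}(f_i-f_i')\cdot\prod_{j>i}T_j^{m_j}f_j\,d\mu .
$$
Taking the mean first over $m_i$, we deduce from~\eqref{E:Wiener} that $\M(|A_i|^2)\le\eta_i^2\prod_{j<i}\eta_j^{-4}=\eta^2$. The map $L$ has rank $r$, so it sends $[N]^d$ into $[-KN,KN]^r$, for some $K=K(L)$, with fibers of size at most $N^{d-r}$. Hence $\M(|A_i\circ L|^2)\le(2K)^r\eta^2$.

On the other hand, $c'$ is a linear combination of at most $\prod_i\eta_i^{-2}$ characters $\e(n\cdot\xi)$, with coefficients of modulus at most $1$. Each character has the form~\eqref{E:corr} with $s=t=1$, for rotations of the circle. By Proposition~\ref{P:PET},
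$$
|\M(\wt g\,c)|\le\Bigl(\prod_i\eta_i^{-2}\Bigr)\nnorm g_2+r(2K)^{r/2}\eta .
$$
Taking $\eta$ small gives~\eqref{E:claim} for $q=r$.

Now let $q>r$. Compose the integrand of $c$ with $T_q^{-L_q(n)}$, so that $f_q$ takes the role of $f_0$, and form $c_{h,h'}$ from this representation. Composing back with $T_q^{L_q(n)}$, we see that $c_{h,h'}(n)=\int\phi_0\prod_{i=1}^{q-1}T_i^{L_i(n)}\phi_i\,d\mu$ for some functions $\phi_i$ bounded by $1$. The induction hypothesis and Lemma~\ref{L:vdC} give $|\M(\wt g\,c)|^2\le C\nnorm g_{q-r+2}^2+\delta$. Since $\delta$ is arbitrary, taking square roots completes the induction.\qed

\subsection{Proof of Proposition~\ref{P:converse}}
We follow the idea of \cite[Section~2.3]{F15}, which rests on a lemma of Green and Tao \cite[Lemma~14.2]{GT08}. We need this lemma in the following form: if $Y=G/\Gamma$ is an $s$-step nilmanifold and $\Psi\in C(Y)$, then there is $\Theta\in C(Y^{s+1})$ such that
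\begin{equation}\label{E:GT}
\Theta(\gamma y,\gamma^2y,\dots,\gamma^{s+1}y)=\Psi(y)\qquad\text{for all }\gamma\in G,\ y\in Y.
\end{equation}

Put $q=(s+1)!$ and $q_i=q/i$. Let $\CB$ be the uniformly closed span of the sequences
\begin{equation}\label{E:generator}
n\mapsto\int\prod_{i=1}^{s+1}R^{q_in}\phi_i\,d\beta,
\end{equation}
where $(Z,\beta,R)$ is a $\Z^d$-system and $\phi_i\in L^\infty(\beta)$. Composing with $R^{-q_1n}$, we see from the hypothesis that $\E_{n\in I_j}w(n)b(n)$ converges for every $b\in\CB$. So it suffices to show that $\CB$ contains every $s$-step nilsequence $\psi(n)=\Psi(\tau^ny)$.

The space $\CB$ is shift invariant, and products of systems show that it is an algebra. It contains all characters: use rotations of the circle with $\phi_1(x)=\e(x)$, $\phi_2(x)=\e(-x)$ and the other $\phi_i$ equal to $1$. Thus it contains the indicator function of each coset of $q\Z^d$. Since shifts of $\psi$ are nilsequences, it is enough to find, for each $\delta>0$, some $b\in\CB$ with $|b(qn)-\psi(qn)|\le\delta$ for all $n$.

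Let $R^m=(\tau^m,\tau^{2m},\dots,\tau^{(s+1)m})$ act on $Y^{s+1}$. Let $Z$ be the orbit closure of $(y,\dots,y)$, and let $\beta$ be any invariant probability measure on $Z$. By~\eqref{E:GT} and continuity,
$$
\psi(qn)=\Theta(\tau^{qn}z_1,\dots,\tau^{qn}z_{s+1})\qquad\text{for all }z\in Z.
$$
Note that $\tau^{qn}z_i$ is the $i$-th coordinate of $R^{q_in}z$. We integrate against $\beta$ and approximate $\Theta$ uniformly by sums of product functions. This gives a finite sum $b'$ of sequences~\eqref{E:generator}, all for the system $(Z,\beta,R)$, with $|b'(n)-\psi(qn)|\le\delta$.

Finally, let $U=\{0,\dots,q-1\}^d$ carry the uniform measure. Define a measure preserving action on $Z\times U$ by $\hat R^n(z,u)=(R^mz,u')$, where $u+n=qm+u'$ with $u'\in U$. Then $\hat R^{qn}=R^n\times\mathrm{id}$. Using $\hat R$ in place of $R$ in the definition of $b'$, we obtain $b\in\CB$ with $b(qn)=b'(n)$, as required.\qed

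\end{document}
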